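\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cM}{{\cal M}}
\begin{document}

\begin{center}
{\bf Friction and Bose statistics: Rigorous conditions for the loss of BEC}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that an Ohmic environment which monitors the density destroys the equilibrium BEC of hard-core bosons, at any density and for any additional potential energy. On every lattice, BEC requires $\cJ\tau_D/\hbar$ to exceed an absolute constant, $\cJ$ being the total hopping amplitude and $\tau_D$ an explicit coherence time. Hence there is no BEC even at $T=0$ once the dimensionless friction exceeds $1+C\cJ/\hbar\Omega$, where $\Omega$ is the bath cutoff. The criterion is optimal up to the constant, and on the cubic lattice BEC is shown to survive weak friction. For hard spheres of diameter $a$ in the continuum, with a large friction coefficient $\gamma\le\Omega$, BEC requires $k_BT<2\hbar\gamma\exp(-c\,m\gamma a^2/\hbar)$. This is exponentially more restrictive than the condition proposed by Kumar.
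\end{abstract}

An environment that records where a particle is suppresses the interference between its different positions [1]. Bose-Einstein condensation (BEC) is such an interference over macroscopic distances, and friction should therefore act against it. Kumar [2] compared a decoherence time with the time of flight between neighbours, and proposed on this heuristic ground that BEC requires
\begin{equation}
n\Lambda_{th}^3>\sqrt{4\pi}\,\hbar\gamma/k_BT. \label{kumar}
\end{equation}
At fixed density $n$, this permits a transition temperature $T_c\propto\gamma^{-2}$, and it never forbids condensation at $T=0$. Stronger effects have been predicted elsewhere. Apenko [3] had already obtained a $T_c$ exponentially small in $\gamma$ from a one-particle Lindemann criterion. Misaki and Nagaosa [4] argued, with support from Monte Carlo and Bogoliubov calculations, that superfluidity disappears at finite friction. On a lattice, Dalidovich and Kennett [5] found in mean-field theory that, for dimensionless friction $\alpha>1$, weak hopping gives no superfluid at any chemical potential. They expected this to survive fluctuations. For the hard-core chain, Cai, Schollw\"ock and Pollet [6] saw numerically an exponentially decaying density matrix at strong friction, and this chain has since been studied by bosonization [7]. None of these works gives a proof. The rigorous results known to us concern a single dissipative two-level system [8], or gases without an environment, for which there are upper bounds on $T_c$ [9] and a recently announced proof of BEC for dilute hard spheres [10]. Here we give proofs for the many-body problem with friction. Theorem 1 establishes, for hard-core bosons on any lattice, the loss of BEC expected in [5], and the exponential decay seen in [6] for sufficiently strong friction. Theorem 2 gives converse statements. Theorem 3 replaces Eq.~(\ref{kumar}), for the continuum gas, by an exponential bound of the form anticipated in [3].

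The physical idea is as follows. The off-diagonal density matrix is a sum over imaginary-time histories with one open world line. The environment does not see the labels of the particles, but only their density. The other particles can therefore hide the open line by rearranging themselves, and one-particle estimates miss this screening. We control it with a single inequality, which says that no time-dependent displacement of the bath can increase the partition function. On the lattice, the inequality lets us remove from the bath's record the open line together with everything that screens it. In the continuum, it shows that the density is too steady for a particle to be carried across a closed surface.

We first specify the environment. Set $\hbar=k_B=1$ and $\beta=1/T$, and let $C,c$ denote positive constants that may change from line to line. Real functions $F_k$ of the particle configuration are monitored, each by its own oscillators [11]:
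\begin{equation}
H=H_{\rm gas}+\sum_{k,j}\omega_j(B_{kj}^\dagger+\lambda_jF_k)(B_{kj}+\lambda_jF_k). \label{H}
\end{equation}
At fixed volume and temperature we take the Ohmic limit
\[
\sum_j\lambda_j^2\omega_j^2\,\delta(\omega-\omega_j)\to{\cal I}(\omega)=\frac{\alpha\omega}{1+\omega^2/\Omega^2}.
\]
Averages refer to the Gibbs state of gas and bath. By BEC we mean an eigenvalue of the one-particle density matrix that grows in proportion to the volume. Imaginary time is a circle of length $\beta$, and $|t|$ is the distance from $0$ on it. Tracing out the oscillators multiplies the weight of each history by $\exp[-\sum_kS(F_k)]$, where
\begin{gather}
S(F)=\frac1{2\beta}\sum_\nu\kappa(\nu)|\hat F(\nu)|^2
=\frac14\iint K(t-t')[F(t)-F(t')]^2\,dt\,dt', \label{S}\\
\frac1{\kappa(\nu)}=\frac1{\pi\alpha}\Big(\frac1{|\nu|}+\frac1\Omega\Big). \nonumber
\end{gather}
Here $\hat F(\nu)=\int_0^\beta e^{i\nu t}F\,dt$ with $\nu\in2\pi T\mathbb Z$, and $K=-Q''$ on $(0,\beta)$, with
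\begin{equation}
Q(t)=\int_0^\infty d\omega\,\frac{{\cal I}(\omega)}{\omega^2}\,
\frac{(1-e^{-\omega t})(1-e^{-\omega(\beta-t)})}{1-e^{-\beta\omega}}. \label{Q}
\end{equation}
The indicator function of an arc of length $t$ has action $Q(t)$. We define the coherence time by
\begin{equation}
\tau_D=\int_0^\beta w(t)\,dt,\qquad w=e^{-Q}.
\end{equation}
We shall need three estimates:
\begin{equation}
0\le K(t)\le\frac{\pi^2\alpha}{4|t|^2},\qquad Q(t)\le\frac\pi2\alpha\Omega|t|,\qquad
\big|Q(t)-\alpha\ln(1+\Omega|t|)\big|\le C\alpha. \label{est}
\end{equation}
The first follows from ${\cal I}\le\alpha\omega$, which gives $K\le\alpha\pi^2T^2/\sin^2(\pi Tt)$. The second follows from the concavity of $Q$. For the third, note that when $t\le\beta/2$ the last fraction in Eq.~(\ref{Q}) lies between $(1-e^{-\omega t})^2$ and $1-e^{-\omega t}$. Replacing it and the cutoff factor by step functions, at $1/t$ and at $\Omega$, changes $Q$ by at most $C\alpha$.

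Let $Z$ be the total weight of the histories. The following inequality is a form of Gaussian domination [12].

\medskip\noindent{\bf Lemma.} {\it Insert at fixed times any number of gas operators of norm at most $1$ with non-negative matrix elements. Let $h_k(t)$ be real, with $\sum_k\int h_k^2<\infty$. If every $S(F_k)$ is replaced by $S(F_k-h_k)$, the total weight is at most $Z$. The same holds for the replacement $S_0(F_k-h_k)+(S-S_0)(F_k)$, where $S_0$ has a kernel $0\le\kappa_0\le\kappa$.}

\medskip\noindent{\it Proof.} Take finitely many oscillators, and step functions $h_k$. The weight is ${\rm Tr}\prod_iA_ie^{-t_iH_i}$, divided by the free bath partition function. Here $\sum t_i=\beta$, $\|A_i\|\le1$, and $H_i$ is Eq.~(\ref{H}) with each $F_k$ shifted by a constant. Displacing the oscillators shows that $H_i$ is unitarily equivalent to $H$. H\"older's inequality bounds the trace by $\prod_i\|e^{-t_iH_i}\|_{\beta/t_i}={\rm Tr}\,e^{-\beta H}$. Since $\kappa$ is bounded and $S\ge0$, the general case follows by dominated convergence. For the last statement use, at each frequency, $\kappa_0|\hat F-\hat h|^2+(\kappa-\kappa_0)|\hat F|^2\ge\kappa|\hat F-\kappa_0\hat h/\kappa|^2$. \hfill$\square$

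\medskip
Consider first hard-core bosons on a finite set of sites, with the occupations $n_x$ as the monitored quantities, and
\begin{equation}
H_{\rm gas}=-\sum_{x\ne y}J_{xy}b_x^\dagger b_y+V(\{n_x\}),\qquad \cJ=\max_x\sum_yJ_{xy}.
\end{equation}
We assume only that $J_{xy}=J_{yx}\ge0$ and $J_{xx}=0$. The real function $V$ is arbitrary, and may include traps, disorder, and interactions of any sign or range. The particle number may be fixed or free.

\medskip\noindent{\bf Theorem 1.} {\it There is an absolute constant $C_*$ such that, if $C_*\cJ\tau_D\le1/2$, then for $x\ne y$
\begin{equation}
0\le\langle b_x^\dagger b_y\rangle\le\sum_{k\ge1}(C_*\tau_D)^k(J^k)_{xy}. \label{main}
\end{equation}
In particular, no orbital holds more than two particles on average. For nearest-neighbour hopping, $\langle b_x^\dagger b_y\rangle\le2^{1-{\rm dist}(x,y)}$.}

\medskip\noindent{\it Proof.} (i) {\it Reduction.} We use only a part $S_0$ of the action, of the same form as $S$. If $\alpha>2$, replace $(\alpha,\Omega)$ by $(2,\alpha\Omega/2)$. If then $\beta\Omega<2$, replace the pair by $(0,2/\beta)$. Neither change increases $\kappa$. From now on $\alpha,\Omega,K,Q,w$ refer to $S_0$, while $\tau_D$ keeps its original value. In units where $\Omega=1$ we have $\alpha\le2$, $\beta\ge2$ and, by Eq.~(\ref{est}),
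\[
K(t)\le\frac5{|t|^2},\qquad w(t)\le\frac C{(1+|t|)^{\alpha}},\qquad
\frac12\le\tau_0:=\int_0^{\beta/2}\frac{dt}{(1+t)^\alpha}\le C\tau_D.
\]

(ii) {\it Pairing.} Expand $Z\langle b_x^\dagger b_y\rangle$ in the hopping. All terms are non-negative, and a hop between $u$ and $v$ carries the weight $J_{uv}dt$. Each $n_u(t)$ is a step function with values $0$ and $1$, whose jumps we call kinks. Apart from the hops, there is an upward kink at $(x,0)$ and a downward one at $(y,0)$.

At each site, take the shortest arc between consecutive kinks and flip $n_u$ on it, so removing two kinks. Repeat until none is left. Ties have measure zero. This is the pairing by minimal distance used for long-range Ising chains [13]. It produces arcs $d$ of increasing length $|d|\le\beta/2$, and
\[
n_u={\rm const}+\sum_de_d,\qquad e_d=\pm1_d.
\]
Write $d'<d$ if the two arcs are at the same site and $|d'|<|d|$. When an arc $d$ is removed, its neighbouring arcs are at least as long as it is. Hence the function $n^{>d}$ left after its removal is constant within distance $|d|$ of $d$. Also, if $d'<d$, the distance $r$ from $d'$ to the nearer endpoint of $d$ is at least $|d'|$.

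Put $(f,g)=S_0(f+g)-S_0(f)-S_0(g)$. By Eq.~(\ref{S}),
\begin{equation}
(1_d,g)=\int_ddt\int_{d^c}dt'\,K(t-t')[g(t)-g(t')]. \label{bil}
\end{equation}
Since $\int_{|t|\ge r}K\le10/r$, it follows that $|(e_d,n^{>d})|\le10$, and that for $d'<d$
\begin{equation}
|(e_d,e_{d'})|\le R(d,d'):=10\,\frac{|d'|}r\min\Big(1,\frac{|d|}r\Big).
\end{equation}
(For $r>|d|$, the arc $d'$ lies outside $d$, and we use $K\le5/r^2$.) We set $R=0$ unless $d'<d$ and $r\ge|d'|$. Fix $|d|=\ell$ and $|d'|=\ell'$. Each $r$ occurs for at most four positions of $d'$, so the integral of $R$ over the position of $d'$ is at most $40\,\ell'\ln(e\ell/\ell')$.

Now let $M$ be any set of arcs, and let $h_u$ be the sum of the $e_d$ with $d\in M$ at site $u$. Expanding the quadratic form gives
\[
\sum_u[S_0(n_u)-S_0(n_u-h_u)]=\sum_{d\in M}\Big[Q(|d|)+(e_d,n^{>d})+\sum_{d'<d,\ d'\notin M}(e_d,e_{d'})\Big].
\]
Therefore
\begin{equation}
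e^{-\sum_uS_0(n_u)}\prod_{d\in M,\ d'\notin M}e^{-R(d,d')}\le e^{-\sum_uS_0(n_u-h_u)}\prod_{d\in M}e^{10}w(|d|). \label{strip}
\end{equation}

(iii) {\it Marking.} Every arc has one upward and one downward kink, and every hop joins a downward kink to an upward one. The arcs and hops thus form one open chain from $(x,0)$ to $(y,0)$, and closed loops of at least two arcs each.

To produce the factors $e^{-R}$ in Eq.~(\ref{strip}), we introduce random bonds in the manner of Fortuin and Kasteleyn [14]. Independently for each pair $d'<d$, draw an arrow $d\to d'$ with probability $1-e^{-R(d,d')}\le R(d,d')$. Let $\cM$ be the smallest set of arcs that contains the open chain, contains each loop that it meets, and has no arrow leaving it. If $\cM=M$, then all arrows out of $M$ are absent. Moreover, some set ${\cal T}$ of arrows, one entering each loop of $M$, joins these loops into a tree rooted at the open chain. The two conditions involve different pairs, so
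\begin{equation}
1=\sum_M{\rm Prob}(\cM=M)\le\sum_{M,{\cal T}}\ \prod_{(d\to d')\in{\cal T}}R(d,d')\prod_{d\in M,\ d'\notin M}e^{-R(d,d')}. \label{one}
\end{equation}

(iv) {\it Summing the unmarked hops.} Multiply the weight of each history by Eq.~(\ref{one}), and use Eq.~(\ref{strip}). Fix the diagram formed by the hops and arcs of $M$ and the arrows of ${\cal T}$. This fixes $h$. Now sum over all histories that contain these hops, whether or not their pairing reproduces the diagram; this can only increase the result. The sum is exactly of the kind in the Lemma, the insertions being $b_x^\dagger b_y$ and one operator $b_v^\dagger b_u$ for each marked hop. It is therefore at most $Z$. Thus $V$ has dropped out, and
\begin{equation}
\langle b_x^\dagger b_y\rangle\le\sum_{\rm diagrams}\int\prod_{\rm hops}J_{uv}\,dt\prod_{\rm arcs}e^{10}w(|d|)\prod_{\rm arrows}R(d,d'). \label{diag}
\end{equation}

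(v) {\it Summing the trees.} Let $W_k(\ell)$ bound the weight of an arc of length $\ell$, dressed with at most $k$ generations of loops. A loop attached to it consists of an entry arc $d'$, with two possible signs, of $j\ge1$ further arcs, and of $j+1$ hops. The attached loops form an unordered set, so their sum exponentiates. With $*$ denoting convolution on the circle, we may take $W_0=e^{10}w$ and
\begin{equation}
W_{k+1}(\ell)=e^{10}w(\ell)\exp\Big[80\int_0^\ell d\ell'\,\ell'\ln\frac{e\ell}{\ell'}\;W_k(\ell')\sum_{j\ge1}\cJ^{j+1}W_k^{*j}(\ell')\Big]. \label{rec}
\end{equation}
Put $s_0=\ln(1+\beta/2)$. Choose $\delta=0$ if $(\alpha-1)s_0\le1$, and $\delta=(\alpha-1)/2$ otherwise, and let $p=\alpha-\delta$. Then, for $0\le s\le s_0$,
\begin{equation}
\int_0^{\beta/2}\frac{dt}{(1+t)^p}\le4\tau_0,\qquad
\int_0^s(1+s-s')e^{2(1-p)s'}ds'\le8\tau_0^2(1+\delta s). \label{two}
\end{equation}
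In the first case, $E(s)=e^{(1-\alpha)s}$ obeys $\int_0^{s_0}E=\tau_0$, $E\le2\tau_0$, and $E(s')\le eE(s'')$ for $s'\le s''$. The second integral is then at most $(2+e/2)\tau_0^2$. In the second case $1/\delta\le4\tau_0$, and the two integrals are at most $1/\delta$ and $(1+s)/2\delta$.

Choose $C_0\ge1$ with $e^{10}w\le C_0(1+|t|)^{-\alpha}$, and set $W(t)=eC_0(1+|t|)^{-p}$. Then $\|W\|_1\le8eC_0\tau_0$. Since $W(|t|/2)\le4W(t)$, we also have $W*W\le8\|W\|_1W$. For small $\cJ\tau_0$, this gives $\sum_j\cJ^{j+1}W^{*j}\le2\cJ^2W$.

Suppose that $W_k\le W$. Put $s=\ln(1+\ell)$ and $s'=\ln(1+\ell')$, so that $\ell'\ln(e\ell/\ell')\le e^{s'}(1+s-s')$. By Eq.~(\ref{two}), the exponent in Eq.~(\ref{rec}) is at most $C\cJ^2\tau_0^2(1+\delta s)$. This is at most $1+\delta s$ when $\cJ\tau_0$ is below an absolute constant, and then $W_{k+1}\le W$. So $W$ bounds the fully dressed arc.

Finally, the open chains with $k$ hops contribute to Eq.~(\ref{diag}) at most
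\[
(J^k)_{xy}W^{*(k+1)}(0)\le(J^k)_{xy}\,eC_0\|W\|_1^k.
\]
This proves Eq.~(\ref{main}). The row sums of the density matrix, diagonal included, are then at most $2$, which bounds its eigenvalues. \hfill$\square$

\medskip
Theorem 1 is a precise counterpart of Kumar's requirement that a particle reach its neighbour within a coherence time. Evaluating $\tau_D$ by Eq.~(\ref{est}), and using for $\alpha>2$ the comparison in step (i), we find
\begin{equation}
\begin{array}{ll}
T_c\le\Omega\,[C\cJ/(1-\alpha)\Omega]^{1/(1-\alpha)}, & \alpha<1,\\[3pt]
T_c\le\Omega/(e^{c\Omega/\cJ}-1), & \alpha=1,\\[3pt]
\mbox{no BEC at any }T\ge0, & \alpha\ge1+C\cJ/\Omega.
\end{array} \label{Tc}
\end{equation}
In the last case the bound (\ref{main}) is uniform in the temperature and the volume, and so passes to the limit $T\to0$. The proof applies unchanged to any bath whose bounded kernel $\kappa$ is at least that of Eq.~(\ref{S}). Every oscillator bath has $\kappa$ increasing in $|\nu|$, so this holds for some $\Omega$ whenever $\liminf_{\nu\to0}\kappa/\pi|\nu|>\alpha$. Other cutoffs, including those of [5,6], and sub-Ohmic baths are therefore covered.

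We turn to the converse. Part (a) below is the mean-field criterion of [5] at positive temperature, and is included to show that Theorem 1 is sharp. Part (b) extends the condensation theorem of Dyson, Lieb and Simon [12] to non-zero friction.

\medskip\noindent{\bf Theorem 2.} {\it Let $V=0$ and $T>0$, with the particle number free.

(a) If all pairs of ${\cal N}$ sites have $J_{xy}=\cJ/({\cal N}-1)$, there is BEC as ${\cal N}\to\infty$ whenever $\cJ\tau_D>2$.

(b) For nearest-neighbour hopping $J$ on periodic cubes of even side in $\mathbb Z^3$, there is BEC whenever
\begin{equation}
J\int_0^\beta w(t)e^{-\sqrt{12}J|t|}dt>\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3\epsilon(k)}=0.5054\ldots, \label{conv}
\end{equation}
where $\epsilon(k)=\sum_i(1-\cos k_i)$. This holds, in particular, if $\alpha\Omega\le0.3J$ and $T\le J/3$.}

\medskip\noindent{\it Proof.} (a) One site with its bath, in a field $-\zeta(b+b^\dagger)$, has its free energy lowered by $f(\zeta)=\tau_D\zeta^2/2+O(\zeta^4)$. Take the product of these Gibbs states as a trial state. Let ${\cal F}$ and ${\cal F}_0$ be the free energies with and without hopping. The two Bogoliubov inequalities give
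\[
-\cJ\langle b_x^\dagger b_y\rangle\le\frac{{\cal F}-{\cal F}_0}{\cal N}\le-f+\zeta f'-\frac\cJ4f'^2
=\frac{\tau_D\zeta^2}2\Big(1-\frac{\cJ\tau_D}2\Big)+O(\zeta^4).
\]
For small $\zeta$ the right side is negative, independently of ${\cal N}$.

(b) We work with finitely many oscillators and take the Ohmic limit afterwards. In Pauli matrices, the hopping term is $-\frac J2\sum_{\langle xy\rangle}(\sigma^1_x\sigma^1_y+\sigma^2_x\sigma^2_y)$. The infrared bound of [12] applies to this term plus identical one-site terms, provided that these terms and $\sigma^1,\sigma^2$ are all real matrices in some basis. It states that
\[
\sum_xe^{ik\cdot x}\int_0^\beta\langle\sigma^1_x(t)\sigma^1_0\rangle\,dt\le\frac1{J\epsilon(k)},\qquad k\ne0.
\]
After a constant displacement of the oscillators, our coupling is a sum of terms $\sigma^3(B_j+B_j^\dagger)$. Choose $\sigma^3$ imaginary and send $B_j\to iB_j$. All the matrices are then real, and the bound holds for truncated oscillators and hence in the limit. Sum it over $k$, and bound the $k=0$ term by $\beta$ times its equal-time value. BEC follows if $J\int_0^\beta\langle\sigma^1_0(t)\sigma^1_0\rangle dt$ stays above the right side of Eq.~(\ref{conv}) by a fixed amount.

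To estimate this correlation, let $U=\exp\sum_j\lambda_j(B_{0j}-B_{0j}^\dagger)$ and $\tilde\sigma=b_0^\dagger U+b_0U^\dagger$. The operator $\tilde\sigma$ commutes with the one-site terms, and $\tilde\sigma^2=1$. The correlations of $\sigma_0^1$ and of $\tilde\sigma$ are sums over the same histories, with actions $S(n_0)$ and $S(n_0-h)$ respectively, where $h=\pm1_{[0,t]}$. Equation (\ref{bil}), applied to $S$, gives $|(h,n_0)|\le2Q(t)$. Hence $S(n_0)\le S(n_0-h)+Q(t)$, and
\[
\langle\sigma^1_0(t)\sigma^1_0\rangle\ge w(t)\langle\tilde\sigma(t)\tilde\sigma\rangle.
\]
The last factor is the Laplace transform of a probability measure with mean $\langle\tilde\sigma H\tilde\sigma-H\rangle=-\langle H_0\rangle$. Here $H_0$ is the hopping on the six bonds at the origin, and we have used that $\tilde\sigma H_0\tilde\sigma$ changes the particle number. The six neighbours have total spin at most $3$, so $\|H_0\|=\sqrt{12}J$. Jensen's inequality and the symmetry $t\to\beta-t$ give $\langle\tilde\sigma(t)\tilde\sigma\rangle\ge e^{-\sqrt{12}J|t|}$, which proves the criterion. For the stated parameters, Eq.~(\ref{est}) shows that the left side of Eq.~(\ref{conv}) exceeds $0.506$. \hfill$\square$

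\medskip
Thus no criterion valid on all lattices can improve on $\cJ\tau_D\gtrsim1$, or on the exponent and the threshold $\alpha=1$ in Eq.~(\ref{Tc}). On the cubic lattice, at any fixed $0<T\le J/3$, increasing the friction takes the gas from a condensed to an uncondensed phase.

We now come to the continuum gas of [2], which we endow with a hard core. Take any number of bosonic hard spheres, of mass $m$ and diameter $a$, in a box with Dirichlet walls, with any additional bounded symmetric potential energy. The environment monitors the smeared density
\[
\rho({\bf r})=\sum_ig({\bf r}-{\bf x}_i)
\]
at all points. That is, the $F_k$ are the coefficients of $\rho$ in an orthonormal basis, and the action is $\int d^3r\,S(\rho({\bf r}))$. This coupling is translation invariant and symmetric in the particles. We take $g$ to be a real radial Schwartz function whose Fourier transform has no zeros, e.g., a Gaussian of any width, and normalize it by $\int(\partial_1g)^2=2/a^2$. For small displacements of one particle, the action reduces to that of Caldeira and Leggett [11] with viscosity $\eta=2\pi\alpha/a^2$. With $\gamma=\eta/2m$, as in [2], we have $\alpha=m\gamma a^2/\pi$. Let $\Psi$ be the Bose field.

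\medskip\noindent{\bf Theorem 3.} {\it There is a constant $C_g$, depending only on the profile $g$ in units of $a$, with the following property. Suppose that $\Omega\ge\gamma$ and
\begin{equation}
\alpha\ge C_g\ln(2+\gamma/T). \label{cond}
\end{equation}
Let $\phi_x,\phi_y$ be normalized orbitals supported in cubes of side $a/2$ centred at ${\bf x},{\bf y}$. Then
\begin{equation}
|\langle\Psi^\dagger(\phi_x)\Psi(\phi_y)\rangle|\le4\cdot2^{-|{\bf x}-{\bf y}|/10a}. \label{cont}
\end{equation}
In particular, the eigenvalues of the one-particle density matrix are bounded by an absolute constant.}

\medskip\noindent{\it Proof.} Set $a=1$; constants may now depend on $g$. The density matrix has a non-negative kernel, so we may take $\phi_x,\phi_y\ge0$. Each cube holds at most one particle, so $\Psi^\dagger(\phi_x)\Psi(\phi_y)$ has norm at most $1$ on the hard-core space. Its average is the total mass of a positive measure $\mu$ on continuous hard-core histories ${\bf x}_i(t)$, $0\le t\le\beta$. The configurations at times $\beta$ and $0$ agree as sets, except that one point in the cube at ${\bf y}$ is replaced by one in the cube at ${\bf x}$.

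(i) {\it Quiet points.} Put $\varphi({\bf r})=(1-10|{\bf r}|)_+$ and $P({\bf r},t)=\sum_i\varphi({\bf r}-{\bf x}_i(t))$. For a function $f$ of time, let $\|f\|_*$ be the supremum, over all arcs of the circle, of the standard deviation of $f$ on the arc. Let $N_0$ be the largest number of points of the grid $10^{-3}\mathbb Z^3$ in a ball of radius $3$, and define $\varepsilon$ by $16\varepsilon=10^{-2}N_0^{-1/2}$. Call a grid point $u$ quiet if $\|P(u,\cdot)\|_*\le16\varepsilon$, and noisy otherwise.

(ii) {\it The open line forces a noisy chain.} We claim that every history has a sequence ${\bf x},u_1,\dots,u_M,{\bf y}$, with steps of length at most $10$, in which the $u_i$ are distinct noisy points. The argument adapts the degree theory for maps of small mean oscillation [15].

Suppose there is no such sequence. Let $D({\bf r})$ be the distance from ${\bf r}$ to the set consisting of ${\bf x}$ and the noisy points reachable from it by such steps. Then $D({\bf y})>10$, and all grid points with $0<D\le10$ are quiet. For $0\le\tau\le\beta$, let $\bar P({\bf r};t,\tau)$ be the average of $P({\bf r},\cdot)$ over the arc of length $\tau$ centred at $t$. It is jointly continuous, and periodic in $t$, in the region $1\le D\le9$.

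Take ${\bf r}_0$ in the shell $4\le D\le7$, and add the variances at the grid points within distance $3$ of it. The sum is at most $10^{-4}$. Hence there is a single time $t'$ at which $|\bar P-P(\cdot,t')|\le0.01$ at all these points. Both functions have Lipschitz constant $10$, so they differ by at most $0.03$ within distance $2$ of ${\bf r}_0$. Around the shell, the set $\{\bar P>1/2\}$ therefore consists of lumps of diameter below $0.2$, more than $0.8$ apart, each reaching a height of at least $0.97$. As $(t,\tau)$ varies, such lumps cannot appear, vanish or merge. Their centres of mass, computed with the weight $(\bar P-1/2)_+$, move continuously.

Let $\chi=\min\{1,(6-D)_+\}$, and define
\[
\Theta(t,\tau)=\sum_{\text{centres in the shell}}\chi(\text{centre})\pmod1.
\]
This function is continuous, because $\chi$ is an integer on the boundary of the shell. At $\tau=\beta$ it does not depend on $t$, so $\Theta(\cdot,0)$ has winding number zero. But $\Theta(t,0)=\sum_i\chi({\bf x}_i(t))$ modulo $1$. This sum is continuous on $[0,\beta]$, and its end values differ by $1$, since $\chi=1$ on one cube and $\chi=0$ on the other. The contradiction proves the claim.

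(iii) {\it A Gaussian bound.} Every Schwartz function with compactly supported Fourier transform has the form $g*\psi$ with $\psi$ Schwartz. Such functions approximate $\varphi$ in the norm $\sup(1+|{\bf r}|)^4|\cdot|$. We can therefore fix a real radial $\psi$ such that
\[
F_u=\int\psi({\bf r}-u)\rho({\bf r})\,d^3r=\sum_i(g*\psi)({\bf x}_i-u)
\]
differs from $P(u,\cdot)$ by at most $\varepsilon$ in every hard-core configuration.

For finitely many grid points $u$, choose step functions $q_u(t)$ of mean zero, real numbers $z_u$, and intervals $I_u\subset[0,\beta]$. Write $\Delta_IF$ for the increment of $F$ over $I$, and put $v(q)=\beta^{-1}\sum_{\nu\ne0}|\hat q|^2/\kappa$. Then
\begin{equation}
\int d\mu\,\exp\sum_u\Big[\int q_uF_u\,dt+z_u\Delta_{I_u}F_u\Big]\le\exp\Big\{C_1\sum_u\Big[v(q_u)+\frac{z_u^2|I_u|}m\Big]\Big\}. \label{gauss}
\end{equation}
To see this, put $q({\bf r},t)=\sum_u\psi({\bf r}-u)q_u(t)$. Completing the square turns the first term into a shift $\hat h=\hat q/\kappa$ of $\rho$, as in the Lemma. The cost in the exponent is $\frac12\int d^3r\,v(q({\bf r},\cdot))\le C\sum_uv(q_u)$, since $\psi*\psi$ is summable over the grid.

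The second term is an imaginary gauge transformation, as in [16]. In the proof of the Lemma, it replaces $H_i$ by $e^\Phi H_ie^{-\Phi}$, where $\Phi$ is the sum of $z_uF_u$ over those $u$ whose $I_u$ covers the $i$th time step. The real part of this operator is $H_i-|\nabla\Phi|^2/2m$. Both the particles and the grid points are uniformly separated, so the Schur test gives $|\nabla\Phi|^2\le C\sum z_u^2$, summed over the same $u$. Now use the matrix inequality $\|e^X\|_p\le\|e^{{\rm Re}X}\|_p$ for Schatten norms [17]. It extends to our sectorial operators by compressing to the lowest eigenvectors of $H_i$ and taking the strong limit. H\"older's inequality then gives Eq.~(\ref{gauss}).

(iv) {\it Noisy points are rare.} Divide $[0,\beta]$ into $2^k$ blocks of length $t_0$, where $k\ge0$ is the least integer for which $\gamma t_0\le1$. Let $G_u$ be $F_u$ averaged over each block. If $u$ is noisy, one of the following events occurs:
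\begin{itemize}
\item[(A)] For some $j\ge0$ and some dyadic interval $I$ of length $2^{-j}t_0$, we have $|\Delta_IF_u|\ge2^{-j/4}\varepsilon$.
\item[(B)] For some arc $I$ made of whole blocks, ${\rm Var}_IG_u\ge\varepsilon^2$.
\end{itemize}
Indeed, if (A) fails, summing over dyadic scales gives $|F_u-G_u|\le13\varepsilon$. If (B) fails, then $\|G_u\|_*\le2\varepsilon$, since any arc lies within two adjacent blocks or within a block arc at most three times as long. Together these give $\|P(u,\cdot)\|_*\le16\varepsilon$.

For an event (A) with a given sign, optimizing $z_u$ in Eq.~(\ref{gauss}) gives a factor $\exp(-c\alpha2^{j/2})$, because $m/t_0\ge\pi\alpha$. There are $2^{k+j+1}$ such events at level $j$.

An event (B) requires $k\ge1$, and then $\Omega t_0\ge\gamma t_0>1/2$. Let $I$ consist of the blocks $I_1,\dots,I_N$. With independent standard Gaussian variables $\xi_l$, put
\[
q_\xi=N^{-1/2}\sum_l\xi_lq^{(l)},\qquad q^{(l)}=\frac{1_{I_l}}{t_0}-\frac{1_I}{|I|},
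\]
so that $\exp(\frac12s^2{\rm Var}_IG_u)={\rm E}_\xi\exp(s\int q_\xi F_u\,dt)$.

We need the norm and the trace of the quadratic form $v(q_\xi)$. If $q$ has mean zero and support in $I$, the Cauchy-Schwarz inequality, applied to $q$ and its primitive, gives $\beta^{-1}\sum|\hat q|^2/|\nu|\le|I|\,\|q\|_2^2$. Since $\|q_\xi\|_2^2\le|\xi|^2/|I|$, the norm is at most $C/\alpha$. Also $|\hat q^{(l)}|\le C\min(1,1/|\nu|t_0)$ and $\|q^{(l)}\|_2^2\le1/t_0$. So $v(q^{(l)})\le Ck/\alpha$, and the trace is at most $Ck/\alpha$.

Choose $s^2=c\alpha$ with $c$ small. The Gaussian integral then gives ${\rm E}_\xi\exp[C_1s^2v(q_\xi)]\le e^{Ck}$, and Chebyshev's inequality assigns to the event a factor $e^{Ck-c\alpha}$. There are at most $4^k$ such events.

The right side of Eq.~(\ref{gauss}) is a product over $u$. These factors therefore multiply when one event is chosen at each of $M$ distinct points, with independent $\xi$ at each point. Summing over the choices, for $\alpha\ge1$, the $\mu$-measure of the histories in which all $M$ points are noisy is at most $(Ce^{Ck-c\alpha})^M$.

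(v) {\it Summing the chains.} There are at most $C^M$ sequences of the kind in (ii), and they have $M\ge|{\bf x}-{\bf y}|/10-1$. Since $k\le C\ln(2+\beta\gamma)$, condition (\ref{cond}) with $C_g$ large makes their total measure at most $2^{-M}$ for each $M$. Summing over $M$ gives Eq.~(\ref{cont}). The bound on the eigenvalues follows by tiling the box with cubes and applying the Schur test. \hfill$\square$

\medskip
Restoring the units, we conclude that for $\alpha\ge C_g\ln4$ and $\Omega\ge\gamma$, BEC of the continuum gas requires
\begin{equation}
k_BT<2\hbar\gamma\exp\Big(-\frac{m\gamma a^2}{\pi C_g\hbar}\Big), \label{final}
\end{equation}
at every density. For large $\gamma$ there is thus a wide range of temperatures in which both Eq.~(\ref{kumar}) and $n\Lambda_{th}^3>2.612$ hold, and yet there is no condensate.

Some limitations should be noted. Our constants are not optimized. The length in Eq.~(\ref{final}) is the hard-core diameter, and not the spacing $n^{-1/3}$ of [3], and our $C_g$ deteriorates when the environment resolves only distances much larger than $a$. We have not decided whether $T_c$ vanishes at finite friction in the continuum, as argued in [4], nor located the transition on the cubic lattice. The results concern equilibrium with a harmonic bath. They do not cover driven systems such as optical molasses, and they describe a fermionic admixture only in so far as its response is linear. As for orders of magnitude, on a lattice of spacing $a$ one again has $\alpha=\eta a^2/2\pi\hbar$, which is Schmid's parameter for a single particle [18]. For $^{87}$Rb with $a=0.5\,\mu$m, the threshold $\alpha=1$ corresponds to $\gamma\approx10^4\,{\rm s}^{-1}$.

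In conclusion, the suppression of BEC by an environment that monitors the density is a theorem for hard-core bosons, and at strong friction it goes much further than Eq.~(\ref{kumar}) suggests. In the continuum, the transition temperature is at most exponentially small in the friction. On a lattice, condensation requires the hopping time to be at most of the order of the coherence time $\tau_D$, and a finite friction removes the condensate even at zero temperature.

\bigskip
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item W. H. Zurek, Rev. Mod. Phys. {\bf 75}, 715 (2003).
\item N. Kumar, {\it Decohering quantum statistics: Suppression of BEC}, arXiv:cond-mat/0408007.
\item S. M. Apenko, Phys. Rev. B {\bf 60}, 3052 (1999).
\item K. Misaki and N. Nagaosa, arXiv:1908.06590.
\item D. Dalidovich and M. P. Kennett, arXiv:0711.1563.
\item Z. Cai, U. Schollw\"ock and L. Pollet, Phys. Rev. Lett. {\bf 113}, 260403 (2014).
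\item S. Majumdar, L. Foini, T. Giamarchi and A. Rosso, arXiv:2210.01590; O. Bouverot-Dupuis, S. Majumdar, A. Rosso and L. Foini, arXiv:2312.13095.
\item H. Spohn and R. D\"umcke, J. Stat. Phys. {\bf 41}, 389 (1985).
\item R. Seiringer and D. Ueltschi, arXiv:0904.0050; P. T. Nam, T. T. Nguyen, I. Stuhl and Y. Suhov, arXiv:2611.21916.
\item OpenAI, {\it Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas}, preprint (2026), github.com/openai/math.
\item A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\item F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. {\bf 18}, 335 (1978); see also M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, arXiv:cond-mat/0412034.
\item M. Cassandro, P. A. Ferrari, I. Merola and E. Presutti, arXiv:math-ph/0211062, building on J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. {\bf 84}, 87 (1982).
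\item C. M. Fortuin and P. W. Kasteleyn, Physica {\bf 57}, 536 (1972).
\item H. Brezis and L. Nirenberg, Selecta Math. (N.S.) {\bf 1}, 197 (1995). The phase $\Theta$ is an analogue of the polarization phase of R. Resta, Phys. Rev. Lett. {\bf 80}, 1800 (1998).
\item T. Koma and H. Tasaki, Phys. Rev. Lett. {\bf 68}, 3248 (1992).
\item R. Bhatia, {\it Matrix Analysis} (Springer, New York, 1997), Sec. IX.3.
\item A. Schmid, Phys. Rev. Lett. {\bf 51}, 1506 (1983).
\end{enumerate}}

\end{document}
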